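\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\U{\mathcal{U}}\def\V{\mathcal{V}}
\def\N{\mathcal{N}}\def\LO{\mathcal{T}}\def\II{\mathrm{II}}\def\D{\mathsf{D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Arnold Diffusion in Generic Convex Billiards:\\ Existence in Every Dimension and Optimal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Consider the billiard inside a strictly convex real-analytic hypersurface of $\R^d$, $d\ge3$. Clarke and Turaev showed that generically the angle of reflection tends to zero along some trajectory, provided the geodesic flow on the hypersurface has a transverse homoclinic orbit. We remove this proviso by proving that it holds on an open and dense set in every dimension, which was known only for $d=3$. We also determine the speed of the diffusion. The $n$th angle is never of smaller order than $1/\log n$. In that open and dense set, apart from a subset of infinite codimension, it has exactly this order along some trajectory.
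\end{abstract}

\section{Introduction}

Let $\Gamma\subset\R^d$, $d\ge3$, be a closed real-analytic hypersurface with positive definite second fundamental form. For a billiard trajectory inside $\Gamma$, let $\alpha_n>0$ be the angle that it makes with the tangent hyperplane at the $n$th collision. We call the trajectory \emph{diffusive} if $\alpha_n\to0$. In the plane, Lazutkin's caustics rule out such trajectories \cite{Laz}.

When the angle is small, the collision points follow a geodesic of $\Gamma$. Clarke and Turaev \cite{CT} proved that diffusive trajectories exist for a residual set of those hypersurfaces whose geodesic flow satisfies two assumptions:
\begin{enumerate}[{[}{A}1{]}]
\item Some closed geodesic $\gamma$ is hyperbolic;
\item The stable and unstable manifolds of $\gamma$ meet transversely along a homoclinic geodesic.
\end{enumerate}
Their paper leaves three questions open: whether the assumptions are generic when $d>3$, how fast the diffusion is, and whether any hypersurface satisfying [A1,2] fails to have it. Our main theorem answers the first two and limits the exceptions in the third.

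\begin{theorem*}
For every $d\ge3$, a generic strictly convex real-analytic hypersurface of $\R^d$ has a diffusive trajectory. In an open and dense set of hypersurfaces, apart from a subset of infinite codimension, there is a trajectory with
\[
\alpha_n\asymp\frac1{\log n}.
\]
No strictly convex real-analytic hypersurface has a trajectory with $\liminf\alpha_n\log n=0$.
\end{theorem*}

Here ``generic'' refers to a residual set in the real-analytic topology, and nothing is assumed about the geodesic flow. ``Infinite codimension'' means that any family with finitely many parameters, once translated by a random analytic function, almost surely contains no exception at all. Precise statements are in Section \ref{sec:results}.

The main step is to prove that [A1,2] are generic. For metrics on a sphere this is a theorem of Contreras \cite{Con} in the $C^2$ topology, which is too weak for the billiard problem. In finer topologies it was obtained for positively curved metrics on $S^2$ by Knieper and Weiss \cite{KW}, and for analytic convex surfaces in $\R^3$ by Clarke \cite{Cl}; both proofs depend on planar dynamics. Clarke also treated hypersurfaces of any dimension that carry a nonhyperbolic closed geodesic. He left open the case in which all closed geodesics are hyperbolic, and this is the case we settle. Contreras and Mazzucchelli \cite{CM} create homoclinics to \emph{minimal} closed geodesics by $C^\infty$-small perturbations, but a sphere has no such geodesics.

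We enlarge the metric away from $\gamma$ and follow the critical values of the length. Monotone deformations are used in a similar spirit by Struwe \cite{St} and Irie \cite{Ir}. If no homoclinic appears, a high iterate of $\gamma$ carries a homology class that survives for longer than the topology of the loop space allows. A contradiction of this type was used in \cite{GG,CGGM} to obtain infinitely many periodic orbits from a hyperbolic one. Here it produces a homoclinic orbit.

The geometry of the diffusion is that of \cite{CT}: a trajectory spends most of its time near $\gamma$ and makes excursions along several homoclinics. The idea that only a common invariant curve of the resulting cylinder maps can stop the drift is due to Moeckel \cite{Mo}. The idea of excluding such curves by comparing two values of a parameter is due to Gelfreich and Turaev \cite{GT}. We make both steps quantitative, using a variational construction of the kind developed by Mather \cite{Ma} and Bernard \cite{Be}, and for families of systems by Mandorino \cite{Man}. The lower bound on $\alpha_n$ is an averaging estimate of a standard type \cite{Ne}, anticipated in \cite{CT}. We include a short proof by the discrete averaging of Gelfreich and Vieiro \cite{GV}. What is new is that this bound is attained.

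Some exceptions are unavoidable, since ellipsoids have no diffusive trajectories. We do not decide whether \emph{every} hypersurface satisfying [A1,2] has one.

\section{The Domain, the Dynamics, and Results}\label{sec:results}

\subsection{The Domain}

Let $\mathbb B$ be the closed unit ball of $\R^d$, and let $\B^\infty=C^\infty(\mathbb B)$. Fix a compact convex neighbourhood $\hat{\mathbb B}$ of $\mathbb B$ in $\mathbb C^d$, symmetric under conjugation. Let $\B^\omega$ be the Banach space of continuous functions on $\hat{\mathbb B}$ that are holomorphic in its interior and real at real points, with the uniform norm. Polynomials are dense in both spaces.

Let $\C\subset\B^\infty$ be the open set of functions $Q$ that are positive on $\partial\mathbb B$, have $0$ as a regular value, and for which
\[
\Gamma=\Gamma(Q)=\{x\in\mathbb B:Q(x)=0\}
\]
is a connected hypersurface with positive definite second fundamental form $\II$. The inward normal is $n=-\nabla Q/|\nabla Q|$. The normal curvature in the direction of a unit tangent vector $w$ is $\kappa(x,w)=\II(w,w)$. Put $\C^\omega=\C\cap\B^\omega$. Let $\V\subset\C$ be the set on which [A1,2] hold. It is $C^4$-open.

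Fix $\rho>\max_{\hat{\mathbb B}}|\mathrm{Im}\,x|$, and consider the random function
\begin{equation}\label{eq:random}
\psi_\omega(x)=\sum_{k\in\Z^d}\omega_k\,e^{-\rho|k|}\bigl(\cos\langle k,x\rangle+\sin\langle k,x\rangle\bigr),
\end{equation}
where the $\omega_k$ are independent and uniformly distributed in $[-1,1]$. It belongs to $\B^\omega$, and lies in any given neighbourhood of $0$ with positive probability.

\begin{definition}
A set $\mathcal E\subset\B^\infty$ has \emph{infinite codimension} if, for every $P\ge0$ and every smooth family $(Q_\eta)_{\eta\in[0,1]^P}$, almost surely none of the functions $Q_\eta+\psi_\omega$ belongs to $\mathcal E$.
\end{definition}

The case $P=0$ is the notion of prevalence from \cite{HSY}, for the complement of $\mathcal E$. It already implies that this complement is dense in both $\B^\omega$ and $\B^\infty$.

\subsection{The Billiard Map}

A collision is described by a point $x\in\Gamma$, a unit tangent vector $w$, and an angle $\alpha$. The outgoing velocity is $v=w\cos\alpha+n(x)\sin\alpha$, and its tangential part is $u=w\cos\alpha$. The billiard map $f(x,w,\alpha)=(\bar x,\bar w,\bar\alpha)$ is determined by
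\begin{equation}\label{eq:billiard}
\bar x=x+\tau v\in\Gamma,\qquad v=\bar w\cos\bar\alpha-n(\bar x)\sin\bar\alpha,
\end{equation}
where $\tau$ is the length of the chord. Since $d\tau=\langle v,d\bar x-dx\rangle$, the form $\lambda=\langle u,dx\rangle$ satisfies
\begin{equation}\label{eq:exact}
f^*\lambda-\lambda=d\tau .
\end{equation}
A \emph{trajectory} is a forward orbit $(x_n,w_n,\alpha_n)$ with $\alpha_0>0$, and we write $\kappa_n=\kappa(x_n,w_n)$.

\subsection{Results}

Throughout, $d\ge3$.

\begin{theorem}\label{thm:horseshoe}
The set $\V$ is open and dense in $\C$, and $\V\cap\B^\omega$ is open and dense in $\C^\omega$.
\end{theorem}

In particular, the geodesic flow of a generic convex hypersurface has positive topological entropy, in every dimension.

\begin{theorem}\label{thm:generic}
For every $Q$ in a residual subset of $\C^\omega$, there is a trajectory with
\[
\alpha_n\to0\qquad\text{and}\qquad\liminf_{n\to\infty}\alpha_n\log n<\infty .
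\]
There is also a trajectory with $0=\liminf\alpha_n<\limsup\alpha_n$. The same holds with $\C$ in place of $\C^\omega$.
\end{theorem}

\begin{theorem}\label{thm:rate}
There is a set $\mathcal E$ of infinite codimension such that, for every $Q\in\V\setminus\mathcal E$ and every sufficiently large $A$, there is a trajectory with
\[
\alpha_n=\bigl(A+o(1)\bigr)\frac{\kappa_n^{1/3}}{\log n}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
If $Q\in\C$ is real-analytic, there is $a>0$ such that every trajectory satisfies $\liminf\alpha_n\log n\ge a$.
\end{theorem}

Besides standard Morse theory and hyperbolic dynamics, we use the following results, and only in the proof of Theorem \ref{thm:horseshoe}. The topology in the first two is, as here, that of uniform closeness on a compact complex neighbourhood.
\begin{itemize}
\item[(C1)] \cite[Theorem 1]{Cl}. On a residual set of closed analytic hypersurfaces, the existence of a nonhyperbolic closed geodesic implies [A1,2].
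\item[(C2)] \cite[Theorem 2]{Cl}. Conditions [A1,2] hold on an open and dense set of strictly convex analytic surfaces in $\R^3$.
\item[(H)] \cite[\S6]{Hi}. If all closed geodesics of a Riemannian metric on $S^m$, $m\ge2$, are hyperbolic, then infinitely many of them are geometrically distinct.
\end{itemize}

In Section \ref{sec:spheres} we show that a family of metrics on a sphere, increasing away from a hyperbolic closed geodesic of large index, must contain a metric with a homoclinic orbit or a heteroclinic cycle. In Section \ref{sec:geodpert} we realise such a family by a polynomial perturbation of $Q$, make the connections transverse, and deduce Theorem \ref{thm:horseshoe}.

In Section \ref{sec:boundary} we construct an adiabatic invariant and prove Theorem \ref{thm:lower}. We then describe the passages along $\gamma$ and along its homoclinics by generating functions. In Section \ref{sec:drift} we define a number $\Delta$ that measures how far the excursions are from having a common invariant curve, and we show that one excursion can change the invariant by an amount of order $\Delta$. In Section \ref{sec:scatpert} we prove that $\Delta$ cannot be very small for two hypersurfaces that differ by suitable ripples. The wavelength of these ripples is the distance between collisions, which is of order $\alpha$. Analyticity therefore allows them an amplitude $e^{-C/\alpha}$, and this is the source of the logarithm. Section \ref{sec:final} completes the proofs of Theorems \ref{thm:generic} and \ref{thm:rate}.

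\section{Homoclinic Geodesics on Spheres}\label{sec:spheres}

In this section $g_t$, $t\in[0,1]$, is a smooth family of Riemannian metrics on $S^m$, $m\ge2$. The reverse of a closed geodesic $\gamma$ is denoted by $\bar\gamma$.

\begin{definition}
The family is \emph{monotone relative to $\gamma$} if, for every $t$, the curve $\gamma$ is a prime hyperbolic closed geodesic of $g_t$ of unit speed and length $1$, and $\partial_tg_t(v,v)>0$ for every nonzero vector $v$ not tangent to $\gamma$. A \emph{cycle} is either an orbit homoclinic to $\gamma$, or a pair of heteroclinic orbits, one from $\gamma$ to $\bar\gamma$ and one from $\bar\gamma$ to $\gamma$.
\end{definition}

\begin{theorem}\label{thm:sphere}
Let $g_t$ be monotone relative to $\gamma$, and suppose that the Morse index $i$ of $\gamma$ is at least $2m$. Then some $g_t$ has a cycle.
\end{theorem}

\subsection{Filtered Homology of the Loop Space}

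Let $\mathcal P$ be the Hilbert manifold of $H^1$ paths $c:[0,1]\to S^m$, and put
\[
\Lambda_\pm=\{c\in\mathcal P:c(1)=\pm c(0)\},\qquad \ell_t(c)=\Bigl(\int_0^1g_t(\dot c,\dot c)\Bigr)^{1/2}.
\]
For $X\subset\mathcal P$ and $0<a<b$, write
\[
H^t_j(X;a,b)=H_j\bigl(X\cap\{\ell_t<b\},\,X\cap\{\ell_t<a\};\Z_2\bigr).
\]
We omit $X$ when it is the free loop space $\Lambda_+$. Since $\ell_t$ is nondecreasing in $t$, inclusions induce maps between these groups when $a$ and $b$ increase, and when $t$ decreases.

On $\Lambda_+$, the function $\ell_t$ satisfies the Palais--Smale condition at positive levels. Its critical points there are the closed geodesics, and the critical values are their lengths. We call the iterates of $\gamma$ and $\bar\gamma$ \emph{trivial}. By hyperbolicity, the $l$th iterates form two nondegenerate critical circles of index $li$. See \cite{Kl} for these facts.

The next lemma is the only place where the topology of the sphere is used. It is a filtered form of the periodicity of its loop homology; compare \cite{HR}.

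\begin{lemma}\label{lem:shift}
There is an integer $C$ such that, for $k\ge C$ and $k/2\le a<b\le2k$, the map $H_j^t(a,b)\to H_j^t(a+C,b+C)$ factors through $H^t_{j-2m+2}(a,b)$. The factors commute with the maps that decrease $t$.
\end{lemma}

\begin{proof}
The homotopy $c\mapsto c(\sigma\,\cdot)$ retracts every sublevel set of $\mathcal P$ onto the constant paths, so $H^t_*(\mathcal P;a,b)=0$. Each $\Lambda_\pm$ is a closed submanifold of $\mathcal P$ of codimension $m$. The Thom isomorphism, and the exact sequence of $\mathcal P$ relative to $\mathcal P\setminus\Lambda_\pm$, therefore give
\begin{equation}\label{eq:thom}
H_j^t(\mathcal P\setminus\Lambda_\pm;a,b)\cong H^t_{j-m+1}(\Lambda_\pm;a,b).
\end{equation}
The sublevel sets are open, so this isomorphism is natural in $a$, $b$ and $t$.

Define $\pi:\mathcal P\setminus\Lambda_\pm\to\Lambda_\mp$ as follows. Traverse $c$ during $[0,1-1/k]$, and then follow the shortest arc of the round sphere from $c(1)$ to $\mp c(0)$. This arc is unique because its ends are not antipodal. Thus $\pi$ is continuous, and it does not depend on $t$. We have
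\[
\ell_t(\pi c)^2\le(1+2/k)\,\ell_t(c)^2+C_1k,
\]
with $C_1$ depending only on the family. Hence there is an integer $C_0$ such that $\ell_t(c)<a$ implies $\ell_t(\pi c)<a+C_0$, for all $a\in[k/2,3k]$. On $\Lambda_\mp\subset\mathcal P\setminus\Lambda_\pm$ the added arc is constant. There $\pi$ is homotopic to the identity, through reparametrisations obeying the same bound.

By \eqref{eq:thom}, the map $H^t_j(\Lambda_\mp;a,b)\to H^t_j(\Lambda_\mp;a+C_0,b+C_0)$ thus factors naturally through $H^t_{j-m+1}(\Lambda_\pm;a,b)$. Apply this once with each sign, and take $C=2C_0$.
\end{proof}

Call $t$ \emph{regular} if no nontrivial closed geodesic of $g_t$ has integer length.

\begin{lemma}\label{lem:regular}
Almost every $t$ is regular. If $t$ is regular, $l\ge1$ is an integer, and $\eta>0$ is small, then $H_j^t(l-\eta,l+\eta)=0$ unless $j\in\{li,li+1\}$.
\end{lemma}

\begin{proof}
For $n$ large, closed geodesics of length $l$ correspond to critical points in $x$ of $E(t,x)=n\sum_{j\in\Z/n}\dist_t(x_j,x_{j+1})^2$. This function is smooth near them, and $\partial_tE>0$ at the nontrivial ones. These are therefore critical points of the function $t$ on the smooth hypersurface $\{E=l^2,\ \partial_tE>0\}$, and Sard's theorem applies. For regular $t$ and small $\eta$, the Palais--Smale condition shows that the two trivial circles are the only critical points with values in $[l-\eta,l+\eta]$. The second claim follows by Morse--Bott theory.
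\end{proof}

\subsection{Motion of the Critical Values}

\begin{lemma}\label{lem:fast}
Suppose that no $g_t$ has a cycle. For every $R$ there is $L$ such that, for all $t$, every nontrivial closed geodesic $c$ of $g_t$ of length at least $L$ satisfies $\partial_t\ell_t(c)>R$.
\end{lemma}

\begin{proof}
Otherwise there are $t_n\to t$ and nontrivial closed geodesics $c_n$ of $g_{t_n}$, with lengths tending to infinity, for which
\[
\partial_t\ell_{t_n}(c_n)=\tfrac12\int\partial_tg_{t_n}(c_n',c_n')\,ds\le R .
\]
Here $s$ is arclength. Choose disjoint closed neighbourhoods $N$ and $\bar N$ of the periodic orbits $\gamma$ and $\bar\gamma$ in the bundle of tangent directions. Take them so small that, for parameters near $t$, a half-orbit staying in one of them is asymptotic to the periodic orbit, and a whole orbit staying there is the periodic orbit.

The set $Z_n$ of times at which $c_n'\notin N\cup\bar N$ is nonempty. Each unit interval centred in $Z_n$ contributes at least a fixed positive amount to the integral, so $Z_n$ is covered by a bounded number of unit intervals. Along a subsequence, $Z_n$ splits into a fixed number of clusters of bounded diameter, separated by gaps whose lengths tend to infinity. During each gap, $c_n'$ stays in $N$ or stays in $\bar N$.

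Centre the parametrisation at a point of each cluster and pass to the limit. We obtain a cyclically ordered list of orbits of $g_t$, distinct from $\gamma$ and $\bar\gamma$. Each is asymptotic at both ends to $\gamma$ or $\bar\gamma$, and ends where the next begins. The reverse of a homoclinic to $\bar\gamma$ is a homoclinic to $\gamma$, so $g_t$ has a cycle.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $0<a<b$ be nonintegers. Suppose that, for all $t$, every nontrivial closed geodesic with length in $[a,b]$ has $\partial_t\ell_t>R>0$. Suppose also that $j\notin\{li,li+1\}$ for all integers $l\in(a,b)$. Then $H^t_j(a,b)\to H^s_j(a,b)$ is zero whenever $t-s>(b-a)/R$.
\end{lemma}

\begin{proof}
Suppose that a class has nonzero image at time $s$. For $\sigma\in[s,t]$, let $r(\sigma)\in[a,b)$ be the infimum of the levels $r$ such that its image at time $\sigma$ has a representative in $\{\ell_\sigma<r\}$. The function $r(\sigma)$ is nondecreasing. By Lemma \ref{lem:regular}, it is not an integer when $\sigma$ is regular. Regular values are dense, so $r(\sigma)$ is an integer for only finitely many $\sigma$.

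Take any other $\sigma>s$. The critical set of $\ell_\sigma$ at level $r(\sigma)$ is compact, possibly empty, and consists of nontrivial geodesics. It has a neighbourhood $O$ on which $\partial_t\ell_t>R$ for all parameters near $\sigma$. By the deformation lemma, there are $\eta_0>0$ and a homotopy, not increasing $\ell_\sigma$, which takes $\{\ell_\sigma<r(\sigma)+\eta_0\}$ into $O\cup\{\ell_\sigma<r(\sigma)-\eta_0\}$. Apply it to a representative lying below $r(\sigma)+\eta$, where $\eta<\eta_0$. For all small $\epsilon>0$, independently of $\eta$, the resulting representative satisfies
\[
\ell_{\sigma-\epsilon}<\max\{r(\sigma)-\eta_0,\ r(\sigma)+\eta-R\epsilon\}.
\]
Letting $\eta\to0$ gives $r(\sigma-\epsilon)\le r(\sigma)-R\epsilon$ for small $\epsilon$. Thus $r'\ge R$ almost everywhere. By monotonicity, $b-a\ge r(t)-r(s)\ge R(t-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
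Suppose that there is no cycle. Take $C$ from Lemma \ref{lem:shift}, and $L$ from Lemma \ref{lem:fast} with $R=8(C+1)$. Fix an integer $k>2(L+C+1)$, and put $j=ki$. In the windows used below, Lemma \ref{lem:sweep} applies to time steps of length $1/4$, whenever its condition on the degree holds.

Let $D\subset\Lambda_+$ be a small $j$-dimensional disc on which $\ell_1$ has a strict nondegenerate maximum at $\gamma^k$. Since $\ell_t\le\ell_1$, with equality at $\gamma^k$, the same is true of every $\ell_t$. Fix a regular $t_0<1/4$. Put $a=k-\eta$ and $b=k+\eta$, with $\eta$ small. Then $D$ defines compatible classes $[D]\in H_j^t(a,b)$ for all $t$. By Morse--Bott theory, $[D]\ne0$ at time $t_0$.

Since $i\ge2m\ge4$, neither $j-1$ nor $j-2m+2$ is congruent to $0$ or $1$ modulo $i$. We now use Lemma \ref{lem:sweep} three times.

First, the boundary of $[D]$ in $H^1_{j-1}(a-C,a)$ vanishes by time $3/4$. Hence $[D]$ is the image of a class in $H_j^{3/4}(a-C,b)$.

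Second, the map $H^{3/4}_{j-2m+2}(a-C,b)\to H^{1/2}_{j-2m+2}(a-C,b)$ is zero. By Lemma \ref{lem:shift}, so is the map $H_j^{3/4}(a-C,b)\to H_j^{1/2}(a,b+C)$. Thus $[D]$ vanishes in the latter group. At time $1/2$ it is therefore the boundary of a class in $H_{j+1}^{1/2}(b,b+C)$.

Third, every integer $l>b$ has $li>j+1$, so this last class vanishes by time $1/4$. Hence $[D]=0$ in $H_j^{1/4}(a,b)$, and so also at time $t_0$. This is a contradiction.
\end{proof}

\section{Effect of a Perturbation on the Geodesic Flow}\label{sec:geodpert}

Identify $\Gamma(Q+t\psi)$ with $\Gamma=\Gamma(Q)$ along the normals of $\Gamma$. The hypersurface moves inwards with speed $\hat\psi=\psi/|\nabla Q|$, so the induced metric satisfies
\begin{equation}\label{eq:metric}
\partial_tg_t|_{t=0}=-2\hat\psi\,\II .
\end{equation}
In particular, the length of a fixed curve changes at the rate $-\int\hat\psi\kappa\,ds$.

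Each of the next three lemmas imposes an open condition on the first-order effect of finitely many perturbations. This effect depends continuously on $\psi\in C^r$ for some finite $r$. We may therefore verify the condition with smooth functions, and then replace them by polynomials. This is the method of Broer and Tangerman \cite{BT}.

\begin{lemma}\label{lem:simple}
Let $d\ge4$, and let $\gamma$ be a prime hyperbolic closed geodesic. There is a polynomial $\psi$ such that, for small $t\ne0$, the continuation $\gamma_t$ of $\gamma$ to $\Gamma(Q+t\psi)$ is simple.
\end{lemma}

\begin{proof}
There are finitely many pairs $s_1\ne s_2$ with $\gamma(s_1)=\gamma(s_2)$, and for each of them $\gamma'(s_1)$ and $\gamma'(s_2)$ are independent. Since $\dim\Gamma\ge3$, we can choose a normal field $Y$ along $\gamma$ that is a Jacobi field near all these parameters, and satisfies
\[
Y(s_1)-Y(s_2)\notin\mathrm{span}\{\gamma'(s_1),\gamma'(s_2)\}
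\]
for every pair. Let $\mathcal R$ be the curvature operator along $\gamma$. As $Y''+\mathcal RY$ vanishes near the crossings, there is a smooth $\hat\psi$ that vanishes on $\gamma$ and has $\kappa\nabla\hat\psi=-(Y''+\mathcal RY)$ there. By \eqref{eq:metric} and the nondegeneracy of $\gamma$, the normal velocity of $\gamma_t$ is $Y$.

The displayed condition persists for a nearby polynomial. It says that $(s,s',t)\mapsto\gamma_t(s)-\gamma_t(s')$, written in a chart, is an immersion at $(s_1,s_2,0)$. This zero is therefore isolated.
\end{proof}

Our polynomials need not vanish on $\gamma$, so in the next lemma monotonicity is restored by a change of coordinates.

\begin{lemma}\label{lem:monotone}
Let $\gamma$ be a simple hyperbolic closed geodesic. There is a polynomial $\psi$ such that, for small $t$, the metrics of $\Gamma(Q+t\psi)$ are, up to isometry and scaling, a family that is monotone relative to $\gamma$.
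\end{lemma}

\begin{proof}
Let $y$ denote normal Fermi coordinates along $\gamma$. Let $\beta$ be a smooth function on $\Gamma$, equal to $|y|^2$ near $\gamma$ and positive elsewhere. The Christoffel symbols are $O(|y|)$, so near $\gamma$ we have $\mathrm{Hess}\,\beta(v,v)\ge2|dy(v)|^2-C|y|^2$ for unit vectors $v$. For small $\epsilon>0$, the tensor $\sigma=\beta\,\II+\epsilon\,\mathrm{Hess}\,\beta$ therefore satisfies
\begin{equation}\label{eq:positive}
\sigma(v,v)\ge c\,\dist(v,\pm\gamma')^2
\end{equation}
on the unit tangent bundle, with $c>0$, and it vanishes at $\pm\gamma'$.

Let $\psi$ be a polynomial with $\hat\psi$ close to $-\beta$ in $C^r$, $r$ large. Pull back the metric of $\Gamma(Q+t\psi)$ by the time-$t$ map of $\epsilon\nabla\beta$, and call the result $\tilde g_t$. By \eqref{eq:metric}, $\partial_t\tilde g_t|_{t=0}$ is close to $2\sigma$.

Consider the continuation of $\gamma$, parametrised with constant speed from a fixed transversal, together with its length and its normal spaces. Their velocities at $t=0$ depend linearly and continuously on $\partial_t\tilde g_t|_{t=0}$. They would vanish if this tensor were $2\sigma$, because $\sigma(v,v)$ vanishes with its differential along $\gamma'$. They are therefore small. Using tubular neighbourhoods, we find an isotopy $\phi_t$ and constants $\mu_t$, with $\phi_0=\mathrm{id}$ and $\mu_0=1$, such that:
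\begin{itemize}
\item $\dot\mu_0$ is small, and the initial velocity of $\phi_t$ is $C^3$-small;
\item $\gamma$ is a unit speed geodesic of $g_t=\mu_t\phi_t^*\tilde g_t$, with normal spaces independent of $t$.
\end{itemize}

The Lagrangian $g_t(v,v)$ and its $v$-derivative are now independent of $t$ along $\gamma'$. By the Euler--Lagrange equation, so is its $x$-derivative. Thus $\partial_tg_t(v,v)$ vanishes with its differential along $\pm\gamma'$. For small $t$ it is $C^2$-close to $2\sigma(v,v)$, so it also satisfies \eqref{eq:positive}. Finally, rescale so that $\gamma$ has length $1$.
\end{proof}

We shall twice use the following observation. Take finitely many geodesics, different from $\gamma$ and asymptotic at both ends to $\gamma$ or $\bar\gamma$, no two of which agree up to a shift or reversal of time. Then each contains a \emph{free arc}: an arc with a neighbourhood that avoids $\gamma$ and the other geodesics, and that the geodesic itself crosses only once. Indeed, take a compact arc disjoint from $\gamma$. The tails of all the geodesics avoid it, and the remaining compact pieces cross it at finitely many points.

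The last lemma is of a familiar kind; compare \cite{Cl}.

\begin{lemma}\label{lem:transverse}
If a hyperbolic closed geodesic $\gamma$ of $\Gamma(Q)$ has a cycle, then $Q+\psi\in\V$ for polynomials $\psi$ that are arbitrarily small in $\B^\omega$.
\end{lemma}

\begin{proof}
The reverse of a connection from $\gamma$ to $\bar\gamma$ again goes from $\gamma$ to $\bar\gamma$. So each connection $\xi$ in the cycle has a free arc. Focal points are isolated. Hence there is a point $x$ of this arc near which the sheets of the unstable and stable manifolds containing $\xi$ are the graphs of $dS^u$ and $dS^s$, where $S^{u,s}$ solve the eikonal equation. Let $\Sigma$ be a transversal to $\xi$ slightly beyond $x$. The point $\xi\cap\Sigma$ is critical for $(S^u-S^s)|_\Sigma$, and nondegenerate critical points correspond to transverse connections.

A perturbation supported near $x$ does not change $S^s|_\Sigma$. It changes $S^u(y)$ at the rate $-\int\hat\psi\kappa\,ds$, where the integral is taken along the geodesic of the unstable sheet that ends at $y$. These geodesics foliate a neighbourhood of $x$, so the $2$-jet of this rate at $\xi\cap\Sigma$ can be prescribed.

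There is thus a finite-dimensional space of perturbations on which the gradients and Hessians of $(S^u-S^s)|_\Sigma$ at $\xi\cap\Sigma$, for all connections of the cycle together, define a submersion at $0$. This persists for nearby polynomials. We can then keep the gradients zero and make the Hessians nondegenerate, with arbitrarily small parameters. By the inclination lemma, a transverse cycle gives a transverse homoclinic to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horseshoe}]
Since $\V$ is open and polynomials are dense in $\B^\infty$, it suffices to prove density in $\C^\omega$. By (C2) we may assume $d\ge4$. By (C1) we need only approximate hypersurfaces on which all closed geodesics are hyperbolic.

On such a hypersurface there are finitely many closed geodesics of bounded length. By (H), there are therefore prime ones of arbitrarily large length. The sectional curvature is positive, so their indices tend to infinity. Choose one of index at least $2(d-1)$, and make it simple by Lemma \ref{lem:simple}. Apply Theorem \ref{thm:sphere} to the family of Lemma \ref{lem:monotone}, over an arbitrarily short interval of parameters. This gives a nearby hypersurface with a cycle, and Lemma \ref{lem:transverse} completes the proof.
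\end{proof}

\section{The Billiard Map Near the Boundary}\label{sec:boundary}

\subsection{The Adiabatic Invariant}

Apply the implicit function theorem to $Q(x+\tau v)/\tau=0$. It shows that $\tau$ and $f$ extend smoothly to small $\alpha$ of either sign, and analytically if $Q$ is analytic. From \eqref{eq:billiard},
\begin{equation}\label{eq:nearid}
\tau=\frac{2\alpha}\kappa+O(\alpha^2),\qquad f(x,w,\alpha)=\bigl(x+O(\alpha),\,w+O(\alpha),\,\alpha+O(\alpha^2)\bigr).
\end{equation}
Let $\iota$ change the sign of $\alpha$. The map $\iota f$ exchanges the two ends of an oriented chord, so $\iota f\iota=f^{-1}$. Put $\D=f^*-\mathrm{Id}$ and
\[
I_k=\sum_{j=0}^{k-1}\frac{(-1)^j}{j+1}\Bigl(\D^j\tau-\langle u,\D^{j+1}x\rangle\Bigr).
\]
These functions approximate the interpolating Hamiltonian of \cite{MM,KP}.

\begin{lemma}\label{lem:formal}
There is a formal series $I_\infty$ in $\alpha$ with $I_\infty-I_k=O(\alpha^{k+1})$ for all $k$. It is odd and $f$-invariant, and its first term is $\frac23\alpha^3/\kappa$. The Taylor series of $f$ is the time-one map of the formal vector field $X$ given by $d\lambda(X,\cdot)=dI_\infty$.
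\end{lemma}

\begin{proof}
Give $\alpha$ and $d\alpha$ weight one. By \eqref{eq:nearid}, $\D$ raises the weight of any differential form. Put $\mathsf E=\sum_j(-1)^j\D^j/(j+1)$. Then $\log f^*=\mathsf E\D$ is well defined on formal forms. It is a derivation commuting with $d$, so it is the Lie derivative along a formal field $X$. By \eqref{eq:exact}, $L_X\lambda=d(\mathsf E\tau)$. Cartan's formula gives $d\lambda(X,\cdot)=dI_\infty$, where
\[
I_\infty=\mathsf E\tau-\langle u,\mathsf E\D x\rangle .
\]
Clearly $I_\infty-I_k=O(\alpha^{k+1})$. Moreover $XI_\infty=0$, which gives invariance. Oddness follows from $\iota_*X=-X$ and $\iota^*\lambda=\lambda$. Finally,
\[
\partial_\alpha I_\infty=d\lambda(X,\partial_\alpha)=\sin\alpha\,\langle w,Xx\rangle=2\alpha^2/\kappa+O(\alpha^3).\qedhere
\]
\end{proof}

\begin{remark}
Thus $\alpha\kappa^{-1/3}$ is almost conserved, as in Lazutkin's planar coordinates. In \cite{CT} the corresponding quantity appears with the opposite power of $\kappa$. We use no formulas from that paper.
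\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The estimates \eqref{eq:nearid} hold in a complex neighbourhood of $\{\alpha=0\}$. So there is $b>0$ such that, for real $(x,w)$ and complex $|\alpha|\le b/k$, the first $k+1$ iterates stay in a fixed compact part of this neighbourhood. On that disc, $I_k$, $I_k\circ f$ and $I_{k+1}$ are bounded by $C2^k$. Lemma \ref{lem:formal} and the Schwarz lemma give
\[
|I_k\circ f-I_k|+|I_{k+1}-I_k|\le C(2k|\alpha|/b)^{k+1}.
\]
Let $0<\alpha\le b/8k$. Summing the bounds for $I_{j+1}-I_j$ over $3\le j<k$, we get, uniformly in $k$,
\[
I_k=\tfrac23\alpha^3/\kappa+O(\alpha^4),\qquad|I_k\circ f-I_k|\le C4^{-k}.
\]

Fix a small $\epsilon>0$. Let $n$ be large, put $k=\lceil\log_2n\rceil$, and suppose that $\alpha_n\le\epsilon/k$. Follow the trajectory backwards. While the angle stays below $b/8k$, we have $I_k\le C\epsilon^3k^{-3}+C2^{-k}$. So the angle is in fact below $b/16k$, and by \eqref{eq:nearid} the preceding angle is again below $b/8k$. By induction $\alpha_0\le b/8k$, which is false for large $n$. Hence $\liminf\alpha_n\log n\ge\epsilon\log2$.
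\end{proof}

\subsection{Transition Maps}\label{sec:transition}

Truncate $I_\infty$ at a high order, and write the result as $\frac23\zeta^{3/2}$. By oddness, $\zeta=\alpha^2\kappa^{-2/3}+O(\alpha^4)$ is a smooth function of $(x,u)\in T\Gamma$ near $|u|=1$. Let $\Phi^t$ be its Hamiltonian flow. On $\{\zeta=0\}$ it follows the geodesics with speed $2\kappa^{-2/3}$.

Fix $Q_0\in\V$, with its hyperbolic closed geodesic $\gamma$. One transverse homoclinic implies infinitely many \cite[Theorem 6.5.5]{KH}. Choose $N$ of them, $\xi_1,\dots,\xi_N$, and a neighbourhood $\N\subset\R^d$ of $\gamma$. These orbits persist for $\Phi$, for small $\zeta$ and for $Q$ near $Q_0$.

A trajectory close to the boundary that crosses a transversal to $\gamma$ is described by its position $(q,p)\in\R^{d-2}\times\R^{d-2}$ on the transversal, the phase $\varphi\in\T=\R/\Z$ of its collisions, and an action $I>0$. We always write $I=\frac23h^3$. The symbol $O_2$ denotes a bound that also holds for two derivatives. The proof of the next proposition is in the appendix.

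\begin{proposition}\label{prop:normal}
There are constants $r,q_0,\nu_0$ and an open $C^r$-ball $\U\subset\V$ about $Q_0$ such that the following hold, uniformly for $Q\in\U$.
\begin{enumerate}[(i)]
\item The coordinates $(q,p,\varphi,I)$ can be chosen to depend only on $Q|_{\N}$, and so that $-d\lambda=dp\wedge dq+dI\wedge d\varphi$.

\item There are transition maps $F_0,\dots,F_N$ of the billiard. The map $F_0$ follows $\gamma$ for a fixed number of turns. For $i\ge1$, $F_i$ follows a bounded arc of $\xi_i$ containing $\xi_i\setminus\N$. A transition has $\asymp1/h$ collisions, at each of which $\alpha\kappa^{-1/3}=h+O(h^2)$. Each $F_i$ has a generating function $S_i(q,\varphi,q',\varphi')$, with
\[
dS_i=p'dq'+I'd\varphi'-p\,dq-I\,d\varphi .
\]
It is defined for $|q|,|q'|\le q_0$ and real $\varphi,\varphi'$ with $\nu:=\varphi'-\varphi\le-\nu_0$. It is unchanged when $1$ is added to both $\varphi$ and $\varphi'$.

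\item We have $h\asymp|\nu|^{-1}$ and $S_i=\bar S_i(q,q',\nu)+O_2(h^{10})$, where $\partial_\nu^2\bar S_i\asymp h^4$. Moreover, $|\partial_qS_i-q|<q_0$ and $|\partial_{q'}S_i-q'|<q_0$.

\item For $F_0$ we have $|q'+p'|\ge2|q+p|$ and $|q'-p'|\le\frac12|q-p|$.

\item For $i\ge1$, the minimum
\[
L_i(\varphi,\varphi')=\min_{q,q'}\bigl\{\tfrac12|q|^2+S_i+\tfrac12|q'|^2\bigr\}
\]
is attained at a unique point, which is interior and nondegenerate. Let $\xi_i^\zeta(t)$, $0\le t\le T_i(\zeta)$, be the corresponding homoclinic arc of $\Phi$. Define $\bar h(\nu)$ by $\nu=-T_i(\bar h^2)/\bar h$. Then
\[
L_i=\bar L_i(\nu)+O_2(h^{10}),\qquad \bar L_i'=\tfrac23\bar h^3,\qquad \bar L_i''\asymp h^4 .
\]
Up to $O_2(h^{10})$, the collisions of the minimising transition are the points $\xi_i^{\bar h^2}(\bar h(\varphi+k))$ of this arc with $k\in\Z$.

\item Along affine families in $\U$, the functions $L_i$ are jointly $C^2$. Up to an additive constant, the derivative of $L_i$ in a direction $\psi$ is $O(h^{-C}\|\psi\|_{C^r})$ in $C^1$.
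\end{enumerate}
\end{proposition}

By (iv), the cylinder $\{q=p=0\}$ is normally hyperbolic, with unstable manifold $\{p=q\}$ and stable manifold $\{p=-q\}$. The minimum in (v) selects an orbit going from the first to the second. So $L_i$ generates the scattering map of $\xi_i$, composed with a fixed number of turns near $\gamma$.

\section{Minimising Trajectories and Drift}\label{sec:drift}

Let $Q\in\U$ and $0<c\le c_*$, with $c_*$ small, and put $h(c)=(3c/2)^{1/3}$. Let $\nu_c$ solve $\partial_\nu\bar S_i=c$. With $q,q',\varphi'$ fixed, Proposition \ref{prop:normal}(iii) shows that $S_i-c\nu$ decreases in $\nu$ for $\nu\le\nu_c-1$ and increases for $\nu\ge\nu_c+1$. So its minimum over the integer translates of $\varphi$ is attained where
\begin{equation}\label{eq:local}
|\nu-\nu_c|\le2,\qquad I,I'=c+O(h(c)^4).
\end{equation}
The same applies to $L_i$, and we write $\nu_i$ for the solution of $\bar L_i'=c$. For $U\in C(\T)$, define
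\[
\LO_iU(\varphi')=\min_\varphi\{U(\varphi)+L_i(\varphi,\varphi')-c\nu\}
\]
and
\[
\Delta(Q,c)=\inf_{U\in C(\T)}\ \max_{1\le i\le N}\osc(\LO_iU-U),
\]
where $\osc=\max-\min$. The operators $\LO_i$ preserve order and commute with the addition of constants, so
\begin{equation}\label{eq:contract}
\osc(\LO_iU-\LO_iU')\le\osc(U-U').
\end{equation}
By \eqref{eq:local} and Proposition \ref{prop:normal}(vi), whenever $h(c),h(c')\ge h$ we have
\begin{equation}\label{eq:lip}
|\Delta(Q,c)-\Delta(Q',c')|\le Ch^{-C}\bigl(\|Q-Q'\|_{C^r}+|c-c'|\bigr).
\end{equation}

\begin{proposition}\label{prop:drift}
Let $c_k\in(0,c_*]$, and let $\delta_k\in(0,1)$ be nonincreasing. Suppose that
\[
\Delta(Q,c_k)\ge\delta_k,\qquad|c_{k+1}-c_k|\le\delta_k/8\qquad(k\ge0).
\]
Then there is a trajectory divided into consecutive stages, the $k$th of which has $\asymp\log(2/\delta_k)/h(c_k)$ collisions. At each of these, $\alpha\kappa^{-1/3}=h(c_k)+O(h(c_k)^2)$.
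\end{proposition}

\begin{proof}
Let $M_k=M_*+\lceil\log_2(1/\delta_k)\rceil$, where $M_*$ is a large constant. Stage $k$ will consist of $M_k$ transitions $F_0$, followed by at most one excursion. Write $y=(q,\varphi)\in\{|q|\le q_0\}\times\T$. Let $S_i^k(y,y')$ be the minimum of $S_i-c_k\nu$ over the lifts of the angles. Let $A_k(y,y')$ be the minimum of $\sum S_0^k(y_l,y_{l+1})$ over chains of $M_k$ steps from $y$ to $y'$.

By Proposition \ref{prop:normal}(iii), each $S_i$ has a positive radial derivative at $|q|=q_0$ and at $|q'|=q_0$. So when we minimise over a point shared by two consecutive terms, the minimum has $|q|<q_0$, and the derivatives in that point vanish. In particular, a chain realising $A_k$ is an orbit of $F_0$. By (iv), it has $-p=q+O(2^{-M_k})$ at its start and $p'=q'+O(2^{-M_k})$ at its end.

Freezing the intermediate points gives a differentiable function that touches $A_k$ from above, and whose gradients in $q$ and $q'$ are $-p$ and $p'$. This holds at every point, and $A_k$ is continuous. Hence
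\begin{equation}\label{eq:split}
A_k(y,y')=\tfrac12|q|^2+a_k(\varphi,\varphi')+\tfrac12|q'|^2+O(2^{-M_k}),
\end{equation}
where $a_k$ is the value at $q=q'=0$.

We now define continuous functions $V_k$ inductively, beginning with $V_0=\min_yA_0(y,\cdot)$. By \eqref{eq:split}, each will satisfy
\[
V_k(q,\varphi)=\tfrac12|q|^2+U_k(\varphi)+O(2^{-M_k}),\qquad U_k=V_k(0,\cdot).
\]
Given $V_k$, choose $i$ with $\osc(\LO_iU_k-U_k)\ge\delta_k$, where $c=c_k$. Put $U^0=U_k$ and $U^1=\LO_iU_k+b$. We can choose the constant $b$ and points $\theta^0,\theta^1\in\T$ so that
\begin{equation}\label{eq:gap}
U^j(\theta^j)\ge U^{1-j}(\theta^j)+\delta_k/2,\qquad j=0,1.
\end{equation}
Put
\[
W^0=V_k,\qquad W^1=b+\min_y\{V_k(y)+S_i^k(y,\cdot)\}.
\]
Let $\epsilon=c_{k+1}-c_k$. Let $\chi^j$ be the lower semicontinuous sawtooth function on $\T$ that equals $-\epsilon(\varphi-\theta^j)$ for $\theta^j<\varphi<\theta^j+1$, and equals $\min\{0,-\epsilon\}$ at $\theta^j$. Define
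\begin{equation}\label{eq:recursion}
V_{k+1}(y')=\min_{j\in\{0,1\},\ y}\bigl\{W^j(y)+\chi^j(\varphi)+A_{k+1}(y,y')\bigr\}.
\end{equation}

No minimiser in \eqref{eq:recursion} has $\varphi=\theta^j$. Indeed, by \eqref{eq:split} and the definition of $L_i$, the minimum over $q$ for fixed $j$ and $\varphi$ is
\[
U^j(\varphi)+\chi^j(\varphi)+a_{k+1}(\varphi,\varphi')+\tfrac12|q'|^2+O(2^{-M_*}\delta_k).
\]
We have $|\chi^0-\chi^1|\le\delta_k/8$. So if $M_*$ is large, \eqref{eq:gap} shows that at $\varphi=\theta^j$ the choice $1-j$ is strictly better.

Now fix $n$ and an endpoint for $V_n$, and trace minimisers backwards. We obtain a finite chain of transitions. Within a stage the momenta match, as above. At the junction of stages $k$ and $k+1$, the sawtooth is differentiable, with derivative $-\epsilon$. If $I^-$ and $I^+$ are the incoming and outgoing actions there, stationarity in $\varphi$ reads
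\[
(I^--c_k)-\epsilon+(c_{k+1}-I^+)=0,
\]
so $I^-=I^+$. The momenta $p$ match as well. The chain is therefore a piece of a billiard trajectory. It satisfies the stated estimates by \eqref{eq:local} and Proposition \ref{prop:normal}(ii).

The initial points of these pieces lie in a compact set on which $\alpha>0$, and each stage has finitely many possible lengths. A diagonal argument as $n\to\infty$ completes the proof.
\end{proof}

\section{Effect of a Perturbation on the Scattering Maps}\label{sec:scatpert}

\subsection{Ripples}

Two distinct homoclinics to $\gamma$ are not reverses of each other, so each $\xi_i$ has a free arc. Choose a point $x_i$ on it, with unit tangent $w_i$, and put $\ell_i=2\kappa(x_i,w_i)^{-2/3}$. Let $\beta_i$ be a bump function equal to $1$ near $x_i$. Take its support so small that it meets $\gamma\cup\xi_1\cup\dots\cup\xi_N$ only in a part of that arc on which $\langle w_i,\xi_i'\rangle>1/2$. We apply Proposition \ref{prop:normal} with $\N$ disjoint from these supports.

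Fix a real trigonometric polynomial $G$ of period $1$, with $G'\ge1$ at distance at least $1/100$ from $\Z$. Choose a real Schwartz function $\chi$, with compactly supported Fourier transform, such that
\[
\sum_{k\in\Z}\chi(s+k)=G(s).
\]
By Poisson summation, we may take $\chi=G\chi_0$, where $\hat\chi_0$ is real, even, supported near $0$, and $\int\chi_0=1$.

For the rest of this section we fix $c$ and write $h=h(c)$. For $a\in[0,1]$, define the \emph{ripple}
\[
\psi_{i,a}(x)=\beta_i(x)\,\chi\Bigl(\frac{\langle w_i,x-x_i\rangle}{\ell_ih}-a\Bigr).
\]

\begin{lemma}\label{lem:response}
If $\U$ and $c_*$ are small enough, there are $b>0$ and phases $\theta_i(Q,c)\in\R$, which are $O(1/h)$-Lipschitz in $Q\in\U$, with the following property. The derivative $\dot L_i$ of $L_i$ in the direction $\psi_{i,a}$ satisfies
\[
\partial_\varphi\dot L_i\ge bh,\qquad\partial_{\varphi'}\dot L_i\ge bh
\]
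whenever $|\nu-\nu_i|\le\frac1{100}$ and $\dist(\varphi'+\theta_i-a,\Z)\ge\frac1{30}$. For $j\ne i$, the derivative of $L_j$ in this direction is constant.
\end{lemma}

\begin{proof}
The ripple vanishes on $\N$, so it does not change the coordinates. The minimising transitions for $j\ne i$ avoid its support, which proves the last claim.

By \eqref{eq:exact} and Proposition \ref{prop:normal}(i), $S_i$ is locally equal to minus the length of the broken line, plus terms at its two ends. The broken line is stationary. Moving its vertex $x^k$ inwards by $\hat\psi(x^k)$ therefore shortens it by $2\hat\psi(x^k)\sin\alpha^k$, to first order. The minimum defining $L_i$ is also stationary in $(q,q')$. So, up to a constant,
\[
\dot L_i=\sum_k\frac{2\sin\alpha^k}{|\nabla Q(x^k)|}\,\psi_{i,a}(x^k).
\]
By Proposition \ref{prop:normal}(v), we may evaluate this sum on the arc of $\Phi$, with an error $o(h)$ in $C^1$.

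Let $T^-(\zeta)\in(0,T_i(\zeta))$ be the time at which $\xi_i^\zeta$ crosses the hyperplane $\langle w_i,x-x_i\rangle=0$ near $x_i$. Put
\[
\vartheta=\varphi-\frac{T^-(\bar h^2)}{\bar h}=\varphi'+\frac{T_i(\bar h^2)-T^-(\bar h^2)}{\bar h},
\]
and let $\theta_i$ be the value of the last fraction at $\bar h=h$. On the strip $|\nu-\nu_i|\le1$ we have $\bar h=h+O(h^2)$ and $d\bar h/d\nu=(1+o(1))h^2/T_i$. With $\mu=T^-(0)/T_i(0)\in(0,1)$, it follows that
\begin{equation}\label{eq:phase}
\begin{gathered}
d\vartheta=(1-\mu+o(1))\,d\varphi+(\mu+o(1))\,d\varphi',\\
|\vartheta-\varphi'-\theta_i|\le|\nu-\nu_i| .
\end{gathered}
\end{equation}

Measured from the crossing, the collisions occur at the times $t_k=\bar h(\vartheta+k)$. At the $k$th of them, the argument of $\chi$ is
\[
(\bar h/h)(\vartheta+k)\,\Theta(t_k,\bar h^2)-a .
\]
Here $\Theta$ is smooth and bounded away from $0$ on the support of $\beta_i$. By the choice of $\ell_i$, we have $\Theta(0,0)=1$ when $Q=Q_0$. So the $k$th term of $\dot L_i/h$ and its first derivatives are $O((1+|\vartheta+k|)^{-2})$. As $h\to0$ and $Q\to Q_0$, dominated convergence gives
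\[
\dot L_i/h=B_i\sum_k\chi(\vartheta+k-a)+o(1)=B_iG(\vartheta-a)+o(1)
\]
uniformly in $C^1$, where $B_i=2\kappa(x_i,w_i)^{1/3}/|\nabla Q_0(x_i)|$. Under the hypotheses, \eqref{eq:phase} gives $G'(\vartheta-a)\ge1$, and the lemma follows.
\end{proof}

Each ripple is a superposition of functions $\beta_i(x)e^{\sqrt{-1}\langle k,x\rangle}$ with $k\in\R^d$ and $|k|\le B/2h$, for a constant $B$. So its Fourier coefficients on $[-\pi,\pi]^d$ are $O(1)$. For $|k|>B/h$ they decay faster than any power of $|k|$, uniformly in $h$. Let $\tilde\psi_{i,a}$ be the part of the Fourier series with $|k|\le B/h$. Then
\begin{equation}\label{eq:trunc}
\|\tilde\psi_{i,a}-\psi_{i,a}\|_{C^r}=O(h^\infty),\qquad\|\tilde\psi_{i,a}\|_{C^r}=O(h^{-r}).
\end{equation}

\subsection{Comparison of Two Hypersurfaces}

Let $N=6D$, and label the homoclinics by $i=(l,\sigma,e)$, where $1\le l\le D$, $\sigma=\pm1$ and $e\in\{0,\frac13,\frac23\}$. For $\mathbf a=(a_i)\in\{0,\frac1{100},\dots,\frac{99}{100}\}^N$, put
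\[
\Psi_l=\sum_{i=(l,\sigma,e)}\sigma\,\tilde\psi_{i,a_i},
\]
the sum being over $\sigma$ and $e$. We say that $\mathbf a$ is \emph{adapted} to $Q$ if $\dist(\theta_i(Q,c)-a_i+e,\Z)\le\frac1{100}$ for all $i$. Every $Q\in\U$ has an adapted $\mathbf a$.

\begin{lemma}\label{lem:compare}
Let $c_*$ be small enough, and let $\mathbf a$ be adapted to $Q\in\U$. Suppose that $Q'=Q+\sum_lt_l\Psi_l\in\U$, where $|t|:=\max|t_l|\le h^{r+2}$. If $\Delta(Q,c)$ and $\Delta(Q',c)$ are both less than $\delta\le h^6$, then $|t|\le C\sqrt\delta/h$.
\end{lemma}

\begin{proof}
Let $Q_s=Q+s(Q'-Q)$, and let $\LO_i^s$ be the corresponding operators. Choose $U$ and $U'$ such that, for all $i$,
\[
\osc(\LO_i^0U-U)<\delta,\qquad\osc(\LO_i^1U'-U')<\delta .
\]

We first show that $\osc U'=O(h^5)$. After adding a constant, $L_i-c\nu$ lies between two positive multiples of $h^4(\nu-\nu_i)^2$ on the strip \eqref{eq:local}, up to an error $O(h^6)$. Hence $\min\LO_i^1U'=\min U'+O(h^6)$, and so $\LO_i^1U'=U'+O(h^6)$. For $|x|\le1$ this gives
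\[
U'(\varphi+\nu_i+x)\le U'(\varphi)+Ch^4x^2+Ch^6 .
\]
Any point of $\T$ can be reached from any other in $n=\lceil1/h\rceil$ such steps with $|x|\le1/n$, which proves the claim. Consequently, for every $s$, all minimisers in $\LO_i^sU'$ satisfy $|\nu-\nu_i(Q_s)|=O(h^{1/2})$.

Choose $l$ with $|t_l|=|t|$, which we may assume to be nonzero, and put $m=bh|t|/2$. For $i=(l,\sigma,e)$, let
\[
\Pi_i=\LO_i^1U'-\LO_i^0U',\qquad J_e=[e+\tfrac1{20},\,e+\tfrac{19}{20}].
\]
We claim that
\begin{equation}\label{eq:slope}
\mathrm{sign}(\sigma t_l)\,\bigl(\Pi_i(\varphi_2')-\Pi_i(\varphi_1')\bigr)\ge m(\varphi_2'-\varphi_1')
\end{equation}
for $\varphi_1'<\varphi_2'$ in $J_e$.

Fix $s$, and let $\varphi_1,\varphi_2$ be minimisers for $\LO_i^sU'$ at these two points. We have $\partial_\varphi\partial_{\varphi'}L_i<0$. Hence $\varphi_1\le\varphi_2$, for otherwise exchanging them would lower the sum of the two values. By \eqref{eq:trunc}, $\theta_i(Q_s,c)=\theta_i(Q,c)+O(h)$. So Lemma \ref{lem:response} applies to $Q_s$ on the whole segment from $(\varphi_1,\varphi_1')$ to $(\varphi_2,\varphi_2')$. By \eqref{eq:trunc} and Proposition \ref{prop:normal}(vi), truncating the ripples changes $\partial_sL_i$ by $O(|t|h^\infty)$ in $C^1$. Therefore both partial derivatives of $\mathrm{sign}(\sigma t_l)\,\partial_sL_i$ are at least $m$ on that segment. Finally, $s\mapsto\LO_i^sU'(\varphi')$ is Lipschitz, and where it is differentiable its derivative is the value of $\partial_sL_i$ at any minimiser. Integration in $s$ gives \eqref{eq:slope}.

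Now let $W=U-U'$. We have
\[
W+\Pi_i=(\LO_i^0U-\LO_i^0U')+(U-\LO_i^0U)-(U'-\LO_i^1U'),
\]
so \eqref{eq:contract} gives
\begin{equation}\label{eq:osc}
\osc(W+\Pi_i)\le\osc W+2\delta .
\end{equation}
Let $\varphi_+$ and $\varphi_-$ be a maximum and a minimum point of $W$, at distance $\varrho\le1/2$ in $\T$. By \eqref{eq:osc}, $\Pi_i(\varphi_+)-\Pi_i(\varphi_-)\le2\delta$ for every $i$. The shorter arc between these points lies in one of the three arcs $J_e$. Choose $\sigma$ so that $\Pi_i$ increases along it from $\varphi_-$ to $\varphi_+$. Then \eqref{eq:slope} gives
\[
m\varrho\le2\delta .
\]

On the other hand, $\LO_i^0U$ and $\LO_i^1U'$ are $1$-Lipschitz by \eqref{eq:local}, so $\osc W\le2\varrho+2\delta$. Using \eqref{eq:slope} and \eqref{eq:osc} once more,
\[
\tfrac9{10}m\le\osc\Pi_i\le2\osc W+2\delta\le4\varrho+6\delta .
\]
Since $m\le1$, the last two displays give $m^2\le16\delta$.
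\end{proof}

\section{Diffusive Trajectories}\label{sec:final}

Put $B_1=\rho B+2$.

\begin{lemma}\label{lem:prob}
If $c_*$ is small enough, then for all $Q_*\in\B^\infty$, $c\le c_*$ and $\delta>0$,
\[
\mathbb P\bigl\{Q_*+\psi_\omega\in\U,\ \Delta(Q_*+\psi_\omega,c)<\delta\bigr\}\le\bigl(e^{B_1/h(c)}\sqrt\delta\bigr)^D .
\]
\end{lemma}

\begin{proof}
We may assume that $\delta\le h^6$, since otherwise the bound exceeds $1$. Fix the coefficients $\omega_k$ with $|k|>B/h$. The other $J=O(h^{-d})$ coefficients range over $[-1,1]^J$. Let $E_{\mathbf a}$ be the part of this cube on which the event occurs and $\mathbf a$ is adapted to $Q_*+\psi_\omega$.

Put $t_*=e^{-(\rho B+1)/h}$. For $t\in[0,t_*]^D$, adding $\sum t_l\Psi_l$ translates each of the $J$ coefficients by $O(e^{-1/h})$, which is less than $1/J$. Let $t$ range over a grid of mesh $2C\sqrt\delta/h$, with $C$ as in Lemma \ref{lem:compare}. By that lemma, the corresponding translates of $E_{\mathbf a}$ are disjoint. There are at least $(t_*h/(2C\sqrt\delta))^D$ of them, and they lie in a cube of volume $2^J(1+1/J)^J<3\cdot2^J$. Hence $E_{\mathbf a}$ has probability at most $3(2C\sqrt\delta/(t_*h))^D$. Summing over the $100^N$ choices of $\mathbf a$ gives the bound for small $h$.
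\end{proof}

Let $\U'$ be the ball concentric with $\U$ and of half its radius. Put $A_0=5B_1$.

\begin{proposition}\label{prop:as}
Let $D=4(P+1)$, and let $(Q_\eta)_{\eta\in[0,1]^P}$ be a smooth family. Almost surely, every $Q=Q_\eta+\psi_\omega$ that lies in $\U'$ satisfies
\begin{equation}\label{eq:as}
\begin{aligned}
\Delta(Q,c)&>0&&\text{for all }c\le c_*,\\
\Delta(Q,c)&\ge e^{-A_0/h(c)}&&\text{for all sufficiently small }c .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $E_j(\delta)$ be the event that $Q_\eta+\psi_\omega\in\U'$ and $\Delta(Q_\eta+\psi_\omega,c)<\delta$, for some $\eta$ and some $c\le c_*$ with $j\le1/h(c)\le j+1$. Let $\delta<1$. By \eqref{eq:lip}, there is a net of at most $(Cj^C/\delta)^{P+1}$ pairs $(\eta,c)$ such that, on $E_j(\delta)$, one of them has $Q_\eta+\psi_\omega\in\U$ and $\Delta<2\delta$. Lemma \ref{lem:prob} gives
\[
\mathbb P(E_j(\delta))\le\bigl(C'j^Ce^{4B_1j}\delta\bigr)^{P+1}.
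\]
Letting $\delta\to0$ proves the first assertion. For the second, take $\delta=e^{-5B_1j}$ and apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\mathcal E$ be the set of $Q\in\V$ for which the conclusion fails. For each $P$, countably many of the balls $\U'$ cover $\V$. By Proposition \ref{prop:as}, it suffices to show that \eqref{eq:as} implies $Q\notin\mathcal E$.

Let $A>A_0$. For a large $k_0$, define $c_k$ and $\delta_k$ by
\[
h(c_k)=\frac A{\log(k+k_0)},\qquad\delta_k=(k+k_0)^{-A_0/A}.
\]
Then $\Delta(Q,c_k)\ge\delta_k$ and $|c_{k+1}-c_k|\le(k+k_0)^{-1}\le\delta_k/8$, so Proposition \ref{prop:drift} applies. Stage $k$ has $\asymp\log^2(k+k_0)$ collisions. If the $n$th collision belongs to stage $k$, then $\log n/\log k\to1$. Hence $\alpha_n\kappa_n^{-1/3}\log n\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $P=0$. By Theorem \ref{thm:horseshoe}, it suffices to find a residual set in each $\U'$, and in each $\U'\cap\B^\omega$. Let $\mathcal G_j$ be the set of $Q\in\U'$ for which there is $c^{(j)}<c_*$, with $h_j:=h(c^{(j)})<1/j$, such that
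\[
\min_{c^{(j)}\le c\le c_*}\Delta(Q,c)>e^{-2A_0/h_j}.
\]
This set is open by \eqref{eq:lip}. It contains every $Q\in\U'$ satisfying \eqref{eq:as}, so by Proposition \ref{prop:as} it is dense in both topologies.

Let $Q\in\bigcap_j\mathcal G_j$. Passing to a subsequence, assume that $c^{(j)}$ decreases, and put $c^{(0)}=c_*$. Let the sequence $c_k$ descend from $c^{(j-1)}$ to $c^{(j)}$, for $j=1,2,\dots$ in turn. During the $j$th descent take $\delta_k=e^{-2A_0/h_j}$, and use steps of size $\delta_k/8$, except for a shorter last step. Proposition \ref{prop:drift} gives a trajectory with $\alpha_n\to0$.

This trajectory reaches the level $c^{(j)}$ after at most $j+8c_*e^{2A_0/h_j}$ stages, each of which has $O(h_j^{-2})$ collisions. So for large $j$ there is $n\le e^{3A_0/h_j}$ with $\alpha_n\asymp h_j$. This gives $\liminf\alpha_n\log n<\infty$. To obtain the oscillatory trajectory, let $c_k$ return to $c_*$ after reaching each $c^{(j)}$.
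\end{proof}

\appendix
\section*{Appendix. Normal Form for the Transition Maps}

Here we prove Proposition \ref{prop:normal}. Let $K$ be the order at which $I_\infty$ is truncated. We identify nearby hypersurfaces by radial projection. A quantity is \emph{negligible} if it is $O(h^{K-C})$, together with a fixed finite number of its derivatives. These include derivatives along affine families of functions $Q$, in directions of unit $C^r$ norm. The exponents $C$ below do not depend on $K$. We fix $K$ so large that all negligible terms are $O(h^{10})$, and then choose $r$ large.

We use two elementary facts.

\smallskip\noindent(a) \emph{Cutting off.} Consider a symplectic map that differs negligibly from the identity, on the product of a ball, an interval or circle in $\varphi$, and an interval $0<I<I_1$. Its generating $1$-form is closed and negligible. Integration in $I$ from $0$ gives a negligible primitive, which is periodic in the case of the circle. So the map is exact. By cutting off this primitive, we can interpolate symplectically between the map and the identity, with negligible error.

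\smallskip\noindent(b) \emph{Straightening.} Let $(z^u,z^s,w)$ be Darboux coordinates, with $z^u$ conjugate to $z^s$, and let $\{z^u=\eta(z^s,w)\}$ be coisotropic. The Poisson brackets of the components of $\hat z^u=z^u-\eta$ vanish on this graph and do not depend on $z^u$, so they vanish everywhere. The flows of these components therefore commute, and they translate $z^s$. Let $\hat w$ be the value of $w$ where the joint orbit of a point meets $\{z^s=0\}$. It depends only on $(z^s,w)$, and $(\hat z^u,z^s,\hat w)$ are again Darboux coordinates. The graph is now $\{\hat z^u=0\}$. Repeating this with $u$ and $s$ exchanged straightens a second coisotropic graph, over $(z^u,w)$, without disturbing the first.

\medskip\noindent\emph{Step 1: the flow.}
Put $h=\sqrt\zeta$. The Hamiltonian $\frac23\zeta^{3/2}$ has time-one map $\Phi^h$. The inverse of $d\lambda$ has a simple pole at $\alpha=0$, so Lemma \ref{lem:formal} shows that $f-\Phi^h$ is negligible. In the variables $(x,w,\log h)$, both maps are $O(h)$-close to the identity, with their derivatives. By Gronwall's inequality, their iterates differ negligibly for $O(1/h)$ steps.

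Near a point of $\gamma$, choose Darboux coordinates with
\[
-d\lambda=dz^u\wedge dz^s+d\zeta\wedge dt,
\]
so that $\Phi$ translates $t$. The local stable manifolds of the periodic orbits of $\Phi$ form a coisotropic manifold, and so do the local unstable ones. By a linear change and (b), we may take these to be $\{z^u=0\}$ and $\{z^s=0\}$ respectively.

Let $\mathcal R(z,\zeta)$ be the return map to $\{t=0\}$, and let $T(z,\zeta)$ be the return time. We arrange that, for $Q_0$, the linear part of $\mathcal R$ at the origin is $\mathrm{diag}(\Lambda,\Lambda^{-T})$, with $\|\Lambda^{-1}\|<1$. The symplectic map $(z,t,\zeta)\mapsto(\mathcal R,t-T,\zeta)$ preserves the two coisotropic manifolds, and hence their null directions. It follows that $T(z,\zeta)=T(0,\zeta)$ on both.

\medskip\noindent\emph{Step 2: the phase.}
Put $\varphi=t/h$ and $I=\frac23h^3$, so that $dI\wedge d\varphi=d\zeta\wedge dt$. The map $\Phi^h$ becomes the translation $\varphi\mapsto\varphi+1$. By (a), there is a symplectic map, negligibly close to the identity, which equals the identity near $\varphi=0$ and equals $f\circ\Phi^{-h}$ near $\varphi=1$. It identifies the quotient by the translation with the quotient by $f$. On the latter, $\varphi$ is therefore an angle. This corresponds to the gluing of a fundamental domain in \cite{CT}.

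By Step 1, the map $F$ induced by one turn of the billiard along $\gamma$ differs negligibly from
\begin{equation}\label{eq:model}
\bar F(z,\varphi,I)=\bigl(\mathcal R(z,h^2),\ \varphi-T(z,h^2)/h,\ I\bigr).
\end{equation}
The same holds for the transition along any bounded arc of $\xi_i$, with the corresponding map and time in place of $\mathcal R$ and $T$. The model maps are exact symplectic. By (a), so are the billiard transitions.

\medskip\noindent\emph{Step 3: the invariant manifolds.}
We use the centre-stable manifold theorem in the following form \cite[\S5]{HPS}. Let a linear automorphism of $E_1\oplus E_2$ preserve the splitting. Suppose that its spectrum lies in the closed unit disc on $E_1$, and outside that disc on $E_2$. Then for any map sufficiently close to it in the uniform $C^{j+1}$ norm, the successive preimages of $E_1$ are graphs. They converge in $C^1$ to an invariant graph of $C^j$ norm at most $1$.

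Fix a small $h_1$. Using (a), modify $F$ so that it is unchanged for $h\le h_1/2$ and equals $\bar F$ for $h\ge h_1$. Then orbits do not leave $\{h\le2h_1\}$. With $C_0$ a large absolute constant and $\epsilon$ small, use the variables
\[
\tilde z^u=h^{C_0-K}z^u,\qquad\tilde z^s=z^s/\epsilon,\qquad\varphi,\qquad y=T(0,h^2)/h .
\]
On $\{|\tilde z^u|,|\tilde z^s|\le2,\ h\le3h_1\}$, the map $F$ is as $C^{j+1}$-close as we wish to the linear map
\[
(\tilde z^u,\tilde z^s,\varphi,y)\mapsto(\Lambda\tilde z^u,\ \Lambda^{-T}\tilde z^s,\ \varphi-y,\ y),
\]
provided $\epsilon$, $h_1$ and $\U$ are small. This uses the invariance of $\{z^u=0\}$ under $\mathcal R$, and the estimate $T(z,\zeta)-T(0,\zeta)=O(|z^u|)$ from Step 1.

Cut off the nonlinear part outside $\{|\tilde z^u|,|\tilde z^s|\le1,\ h\le2h_1\}$, and apply the theorem. Parameters are treated as further central variables, after a constant rescaling. We obtain a locally invariant graph $z^u=\eta(z^s,\varphi,I)$, with $\eta$ negligible and periodic in $\varphi$. Over $\{|\tilde z^s|\le1,\ h\le2h_1\}$, the approximating graphs are preimages of $\{z^u=0\}$ under iterates that stay where the map is symplectic. They are therefore coisotropic, and so is their limit.

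The same argument for $F^{-1}$ gives a second graph. By (b), a negligible symplectic change of coordinates makes $\{z^u=0\}$ and $\{z^s=0\}$ exactly invariant under $F$, near $z=0$. There we then have
\begin{equation}\label{eq:expand}
|z^u\circ F|\ge\mu|z^u|,\qquad|z^s\circ F|\le\mu^{-1}|z^s|
\end{equation}
for some $\mu>1$. From now on $h<h_1/2$. Put $q=(z^u+z^s)/\sqrt2$ and $p=(z^u-z^s)/\sqrt2$. All the coordinate changes have involved only $Q|_{\N}$, so (i) holds.

\medskip\noindent\emph{Step 4: the generating functions.}
Fix a small $q_0$, and then a large $m$. Let $F_0=F^m$. Let $F_i$ be the transition along $\xi_i$ from the local unstable manifold to the local stable manifold, preceded and followed by $F^m$. Then (iv) follows from \eqref{eq:expand}.

Since $\xi_i$ is transverse, the graph of its transition map for $\Phi$ is transverse to the stable manifold of $\mathcal R^{-1}\times\mathcal R$. So by the inclination lemma, as $m\to\infty$, the graphs of the model maps in the variable $z$ converge in $C^1$ to
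\[
\{z^u=0,\ z'^s=0\}=\{p=-q,\ p'=q'\}.
\]
The same is true of the graph of $\mathcal R^m$. Fix $m$ large for $Q_0$ and $\zeta=0$, and then shrink $\U$ and the range of $\zeta$. On each level of $\zeta$, the pair $(-p,p')$ is now a function of $(q,q')$ that is $C^1$-close to $(q,q')$.

By \eqref{eq:model}, $\nu=-T_i(q,q',h^2)/h$, where $T_i$ is positive and smooth up to $h=0$. Hence $h\asymp|\nu|^{-1}$ and $\partial\nu/\partial I\asymp h^{-4}$. So $(q,\varphi,q',\varphi')$ are coordinates on the graph of the model, and also on the graph of $F_i$. Exactness gives periodic generating functions $\bar S_i$ and $S_i$, whose difference is negligible. This proves (ii).

At fixed $\nu$, the derivatives of $\zeta$ in $(q,q')$ are $O(h^2)$. So the first and second derivatives of $S_i$ in $(q,q')$ are close to those of $\frac12(|q|^2+|q'|^2)$. This proves (iii).

It also shows that the function minimised in (v) is uniformly convex, with an interior minimum at which $p=q$ and $p'=-q'$. For the model, these equations single out the homoclinic arc $\xi_i^\zeta$. By the implicit function theorem, the true minimiser differs negligibly from this one. Together with Step 1, this proves (v). Finally, $\bar L_i$ depends on $Q$ only through $T_i$, and $L_i-\bar L_i$ is negligible. This gives (vi). \qed

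\end{document}
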